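\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\crd}{\mathrm{cr}}

\begin{document}
\title{An almost optimal algorithm for parametric online bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online bin packing with item sizes at most $1/r$. For every $r\ge 2$ we design a deterministic algorithm, BH (Budgeted Harmonic), whose asymptotic competitive ratio is within $4/(r+1)^{10}$ of the lower bound of Balogh, B\'ek\'esi and Galambos. That bound holds for randomized algorithms as well. Thus the optimal ratio is determined, up to this error, for every upper bound $\alpha\le\frac12$ on the sizes. For items of size at most $\frac12$ it lies between $1.38966$ and $1.38974$, where the previous upper bound was $1.42312$. The algorithm opens bins at a fixed rate per unit of volume. Items are placed in space reserved by smaller items, and each bin saved in this way pays for new reservations. The analysis needs no computer search.
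\end{abstract}

\section{Introduction}
In online bin packing, items with sizes in $(0,1]$ arrive one at a time, and each must be put irrevocably into a bin of capacity $1$. Let $A(I)$ be the number of bins that algorithm $A$ uses on input $I$, and let $OPT(I)$ be the offline optimum. The (asymptotic) competitive ratio of $A$ is $\lim_{N\to\infty}\sup_{OPT(I)\ge N}A(I)/OPT(I)$. In the \emph{parametric} problem, all sizes are at most $1/r$ for a given integer $r$. The central question of the area is to find the best possible ratio for each $r$.

For $r=1$, First Fit has ratio $1.7$ \cite{JDUGG}. Improvements by Yao \cite{Yao}, Lee and Lee \cite{LL}, Ramanan et al.\ \cite{RBLL}, Seiden \cite{Seiden}, and Heydrich and van Stee \cite{HvS} led to the algorithm Advanced Harmonic of Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{AH}. Its ratio is at most $1.57829$, and Martin \cite{Martin} recently tuned it to $1.57822$. The best published lower bound is $1.54278$ \cite{LB}.

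For $r\ge2$, First Fit has ratio $1+1/r$ \cite{JDUGG}. The Harmonic algorithm does better \cite{LL,Gal88,vV96}, and we know of no smaller published upper bound. Lower bounds were given by Galambos \cite{Gal86}, van Vliet \cite{vV92}, and Balogh, B\'ek\'esi and Galambos \cite{BBG}. With $k=r+1$, the last of these is
\[
L_r=\frac{(k^2+k+2)\bigl((k^2+1)(k^2+k)+1\bigr)}{k(k^3+2)(k^2+k+2)+1}.
\]
It was not known, for any $r$, which side of the gap is close to the truth. We show that for every $r\ge2$ it is the lower bound.

\begin{theorem}\label{main}
For every $r\ge2$, algorithm BH packs every input $I$ with sizes in $(0,1/r]$ into at most
\[
\Bigl(L_r+\frac{4}{(r+1)^{10}}\Bigr)OPT(I)+C_r
\]
bins, where $C_r$ depends only on $r$. For fixed $r$ it uses a constant number of operations per item.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$r$ & lower bound $L_r$ & BH & Harmonic\\ \hline
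2 & 1.389663 & 1.389732 & 1.423118\\
3 & 1.291444 & 1.291449 & 1.302387\\
4 & 1.229860 & 1.229862 & 1.234410\\
5 & 1.188817 & 1.188818 & 1.191030\\ \hline
\end{tabular}
\end{center}

The lower bound uses no item much larger than $1/(r+1)$. Hence both bounds apply whenever the largest allowed size is some $\alpha\in(\frac1{r+1},\frac1r]$. The lower bound also holds for randomized algorithms (see Appendix \ref{lower}, and \cite{Chandra} for the general principle). So randomization can gain at most $4/(r+1)^{10}$. The adaptive and branching adversaries that improved the lower bound for $r=1$ \cite{LB} can add at most the same amount.

We do not settle the whole question. Our estimates need $r\ge2$, and we obtain no new bound for $r=1$. We also do not claim that $L_r$ is the exact optimum.

Size classes, and bins that are deliberately left partly empty, go back to \cite{LL,RBLL,Seiden}. From \cite{AH} we take the word \emph{container} (in a slightly different sense), the use of containers for the tiniest items, and the use of a separate weight function for each final scenario. Martin \cite{Martin} observed that for $r=1$ only sizes slightly above $\frac12$ cannot be packed into new bins at the target rate per unit of volume. Our starting point is the parametric form of this fact.

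BH has three further features. First, it does not pack fixed proportions of a class into containers. Each class spends a \emph{budget} of $R$ bins per unit of volume, where $R$ is the target ratio. Second, three narrow size ranges, taken from the lower bound input, act as \emph{guests} that fill containers of smaller items. A hosted guest still earns its budget, which its class spends on containers for larger guests. This cascade is efficient when items arrive in increasing order. Third, any other order is handled by putting later small items directly into the \emph{gaps} of the guests' own bins. This gains enough to pay for whatever an early guest has wasted.

\section{Notation and definitions}
Fix $r\ge2$ and let $k=r+1$. Terms $O(1)$ depend only on $r$. We identify an item with its size. Let
\[
\sigma=\frac1{k+1},\quad m=k^2+k+1,\quad G=\frac1{m-1}=\frac1k-\sigma,\quad g=\frac Gm=G-\frac1m,
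\]
and let $\gamma=k^{-5}$ and $a=\frac1{m(1-\gamma)}$. The lower bound $L=L_r$ satisfies
\begin{equation}\label{Ldef}
L\Bigl(k^2-k+1+\sigma+\frac1{m^2-1}\Bigr)=k^2+1+G .
\end{equation}
Put $R=L+4k^{-10}$, and
\[
c=R-1,\qquad h=\frac cR,\qquad D=1-\frac{rR}k,\qquad e=k\sigma R-1,\qquad E=rD-e .
\]
A bin with $r$ items of size $1/k$ exceeds its budget by $D$. A bin with $k$ items of size $\sigma$ stays below its budget by $e$. Define $\lambda$ by $\sigma E=cG-\lambda g$, and let $\rho_0=E/G$. Substitution gives
\begin{equation}\label{ids}
kc-1=(k+1)e,\qquad k^2D=1-(k^2-1)e,\qquad (k^3+2)e=k-2+\frac{k\lambda}m .
\end{equation}
We will use the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k$ & $R$ & $e$ & $E$ & $\lambda$ & $\rho_0$\\ \hline
3 & 1.3897314 & 0.0422985 & 0.1047263 & 0.98218 & 1.25672\\
4 & 1.2914481 & 0.0331585 & 0.0610832 & 0.98942 & 1.22166\\ \hline
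\end{tabular}
\end{center}

\begin{lemma}\label{const}
\begin{enumerate}
\item[(a)] $0<e<\sigma^2$. Hence $1/k<c<1/k+G$, $(k+1)c<1+2/k$, and $cG<k^{-3}$.
\item[(b)] $1-cG+(1+G)\gamma c+RG^2\le\lambda<1$.
\item[(c)] $e>\frac{k-2}{k^3+2}$, $e\ge\frac{k-1}{(k+1)m}$, and $0<kD\le 3/m$.
\item[(d)] $\rho_0<1.257$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{Ldef}), $1+1/k<L<2$. By (\ref{Ldef}) and (\ref{ids}),
\[
\lambda=1-(L-1)G+\frac L{m^2-1}+4k^{-10}m(k^3+2)\sigma .
\]
The last term is between $4k^{-6}$ and $5k^{-6}$, and $(L-1)G-L/(m^2-1)>k^{-3}/2$. So $0<\lambda<1$. Now (\ref{ids}) gives $\frac{k-2}{k^3+2}<e<\frac{k-2+\sigma}{k^3+2}<\sigma^2$, which proves (a) and the first part of (c).

For (b), note that $(1+G)\gamma c<1.36k^{-6}$ and
\[
RG^2-\frac L{m^2-1}=(R-L)G^2+\frac{2LG^2}{m+1}<2.01k^{-6}.
\]
The second bound in (c) follows from the first for $k\ge4$, and from the table for $k=3$. The bounds on $D$ then follow from (\ref{ids}). Finally, for $k\ge5$ we have $\rho_0=(k+1)(c-\lambda/m)<1+2/k-0.99\sigma<1.24$.
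\end{proof}

\paragraph{Classes.}
Sizes are partitioned into finitely many classes. A class opens \emph{full bins}, planned for $f$ of its items, and it may open \emph{containers}, planned for $j<f$ of its items. A bin is \emph{complete} once it has its planned items.

There is a list of \emph{tolerances} $\tau_1<\dots<\tau_p$. It is $(g,1.8g)$ for $k\ge4$, and $(1.15g,1.4g,2g)$ for $k=3$. A container has \emph{type} $(i,\tau)$ only if it always leaves free space at least $i(\sigma+\tau)$.

\begin{itemize}
\item \emph{Huge} items lie in $(1/k,1/r]$. They have $f=r$ and no containers. The class $(1/k,1/(rR)]$ consists of the \emph{guests of level 1}. The remaining huge items form a \emph{plain} class.
\item \emph{Large} items lie in $(\sigma,1/k]$ and have $f=k$. The classes $(\sigma+\tau_{q-1},\sigma+\tau_q]$, for $1\le q\le p$ and $\tau_0=0$, consist of the \emph{guests of level 2}. Such a class has tolerance $\tau_q$. These classes and the class $(\sigma+\tau_p,h]$ have $j=1$. The class $(h,1/k]$ is plain and has no containers. (By Lemma \ref{const}, $h-\sigma=e/R>2g$ and $h<1/k$.)
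\item \emph{Medium} items lie in $(G,\sigma]$. Their classes are the intervals $(\frac1{f+1},\frac1f]$, with $j=1$.
\item \emph{Small} items lie in $(g,G]$ and have $f=\lfloor1/x\rfloor$. Their containers are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & sizes $x$ & $j$ & type\\ \hline
$S_0$ & $(g,\,G-1.8g]$ & $\lfloor(\sigma-k\tau_2)/x\rfloor\ge k$ & $(k,\tau_2)$\\
$S_1$ & $(G-1.8g,\,1/m]$ & $2k$ & $(k-1,\tau_2)$\\
$S_2$ & $(1/m,\,a]$ & $2k$ & $(k-1,\tau_1)$\\
$S_3$ & $(a,\,G-g/2]$ & $2k$ & $(k-1,\tau_1)$\\
$S_4$ & $(G-g/2,\,G]$ & $k-1$ & $(k,\tau_1)$\\ \hline
\end{tabular}
\end{center}
The range $S_0$ is cut into classes on which $f$ and $j$ are constant. We have $f=m$ on $S_1$, and $f=m-1$ on $S_2,S_3,S_4$. The class $S_2$ consists of the \emph{guests of level 3}. The types are correct because
\[
1-2k/m=r\sigma+2kg,\qquad 1-2k(G-g/2)=r\sigma+kg,\qquad 1-rG=k\sigma+G .
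\]
For $k=3$, the ranges $S_0$ and $S_1$ are replaced by the classes of Appendix \ref{two}. Three of those classes repeat a fixed cycle of containers, and for them $j$ denotes the average over the cycle.
\item \emph{Tiny} items lie in $(0,g]$ and form one class, packed by Next Fit. A full bin has capacity $1$, and a container has capacity $1-(m-k)a$. Such a bin is complete when Next Fit closes it. The containers have type $(k,\tau_1)$, since $(m-k)a>(m-k)/m=k(\sigma+g)$, and for $k=3$ we have $10a>0.7724>3(\sigma+\tau_1)$.
\end{itemize}

\paragraph{Places.}
A complete container offers \emph{places} to guests, and it is used by at most one class of guests. A container of large or medium items offers $r$ places to level 1. A container of type $(i,\tau)$ offers $i-1$ places to level 1, or $i$ places to a class of level 2 with tolerance at most $\tau$. A container of tiny items may instead offer $m-k$ places to level 3. The guests always fit, because $1-h=1/R$ and $(i-1)/(rR)\le i\sigma$ for $i\le k$. A container that has been taken by a class of guests is a \emph{host}.

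\paragraph{Gaps.}
The free space of a complete full bin of guests of level $\ell$ is a \emph{gap of level $\ell$}. It accepts items of size at most $h_\ell$, where $h_1=h$, $h_2=G$ and $h_3=g$. Its capacity is at least $h_\ell$.

\section{Algorithm BH}
Items of size at most $G/2$ form one \emph{stream}, and all other items form a second stream. Each stream has at most one active gap of each level. Let $\alpha_1=D$, $\alpha_2=2\sigma/3$ and $\alpha_3=2kg$. A new item $x$ is packed by the first of the following rules that succeeds.

\medskip\noindent{\bf Gaps.}
Try each level $\ell$ with $x\le h_\ell$. If $x$ fits into the active gap of its stream at this level, put it there. Otherwise, if there is an unused gap of level $\ell$, close the active gap, make the unused one active, and put $x$ there. An item packed by this rule is called \emph{free}. It is not counted in its class from now on.

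\medskip\noindent{\bf Hosts.}
Suppose that $x$ is the $N$th item of a class of guests of level $\ell$, and that $\lfloor\alpha_\ell N\rfloor>\lfloor\alpha_\ell(N-1)\rfloor$. If the current host of the class has a place left, put $x$ there. Otherwise take as the new host a complete container that is not yet a host and offers places to the class, and put $x$ there. At level 2, choose such a container of smallest tolerance. If no container is available, $x$ is \emph{rejected} and goes on to the last rule.

\medskip\noindent{\bf Own bins.}
Put $x$ into the incomplete bin of its class if possible, and otherwise open a new bin. Let $V$ be the total size of the items of the class so far, including hosted items. The new bin is a container if the class has containers and has opened fewer than $RV$ bins. Otherwise it is a full bin.

\medskip
The packing is feasible. With one list for each kind of container and gap, each item takes $O(1)$ operations.

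\section{Analysis}
\subsection{Bounding the number of containers}
\begin{lemma}\label{budget}
Consider a class with containers, at any time. Let $b$ and $n$ be its numbers of full bins and containers, and let $H$ be the number of its hosted items. Then $b+n=RV+O(1)$. If the class is not tiny, then
\[
(f-j)\,n=\sum_x(fRx-1)+H+O(1),
\]
where the sum is over the items of the class. For the tiny class, $n\ge\frac{c-Rg}{(m-k)a}V-O(1)$.
\end{lemma}
\begin{proof}
A complete full bin of such a class has load above $k\sigma>1/R$. When the last container was opened, $b+n<RV$ held, and since then only full bins were opened. So $b+n\le RV+O(1)$.

When the last full bin was opened, $b+n\ge RV$ held. Since then, at most a sixth of the items (plus one) were hosted, and the other items went into containers. Even with items of the largest size in the class, containers have average load at most $\frac12$. So $n$ grew at a rate of at least $\frac53>R$ per unit of volume, up to $O(1)$. This gives $b+n\ge RV-O(1)$.

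For a class that is not tiny, the number of items is $fb+jn+H+O(1)$. For the tiny class, $V\ge(1-g)b+(1-(m-k)a-g)n-O(1)$. Eliminating $b$ proves both claims.
\end{proof}

\subsection{The set of scenarios}
Let $t_\ell$ be the last time at which an item of size at most $h_\ell$ arrives and is not free, or $0$ if this never happens. Then $t_3\le t_2\le t_1$. Guests of level $\ell$ are \emph{early} if they arrive by time $t_\ell$, and \emph{late} otherwise. The definition has three consequences.
\begin{itemize}
\item All gaps of level $\ell$ that exist at time $t_\ell$ are used, and all but two of them are closed at the end.
\item No container of tiny items is completed after $t_3$, no container with a type is completed after $t_2$, and no container at all is completed after $t_1$.
\item Late guests of level 3 arrive by time $t_2$, and late guests of level 2 arrive by time $t_1$.
\end{itemize}

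A closed gap has less free space than the first item of the next gap of its stream. Consider the closed gaps of level 1. In the first stream each has load above $h-G/2\ge5h/6$. In the second stream any two consecutive gaps have total load above $h$.

In \emph{scenario 0}, no late guest of level 1 is rejected.

\begin{lemma}\label{zero}
In scenario 0, $BH(I)\le R\cdot OPT(I)+O(1)$.
\end{lemma}
\begin{proof}
We show that BH uses at most $R$ bins per unit of volume, up to $O(1)$. Classes with containers do so by Lemma \ref{budget}, and plain classes do so because $fRx\ge1$. If there are $N$ late guests of level 1, they use $(1-D)N/r+O(1)=RN/k+O(1)$ bins. The bins of early guests of level 1, with the contents of their gaps, have average load at least $r/k+h/2$, up to $O(1)$ bins. Finally, $R(r/k+h/2)=1-D+c/2>1$.
\end{proof}

From now on assume that some late guest of level 1 is rejected. Then every complete container that offers places to level 1 is a host at the end.

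Let $\tau^*$ be the smallest tolerance such that, at time $t_1$, all complete containers of tolerance at least $\tau^*$ are hosts. If there is none, let $\tau^*=\infty$. A class of level 2 is \emph{satisfied} if its tolerance is below $\tau^*$. The scenario is determined by $\tau^*$, except that the case $\tau^*=\tau_1$ is split in two. It is the \emph{special} scenario if a late guest of level 3 is rejected.

\begin{lemma}\label{sat}
No late guest of a satisfied class is rejected. Every host that such a class takes after time $t_2$ has tolerance below $\tau^*$.
\end{lemma}
\begin{proof}
Let $\tau<\tau^*$ be the tolerance of the class. At time $t_1$, some complete container of tolerance at least $\tau$ is not a host, and its tolerance is below $\tau^*$. It was available throughout $(t_2,t_1]$, and the class always chooses the smallest available tolerance.
\end{proof}

\subsection{Defining the weight function}
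We first give each container a \emph{price}. Containers of large and medium items have price $r$. A container of type $(i,\tau)$ has the \emph{high} price $i$ if $\tau\ge\tau^*$, and the \emph{low} price $i-1$ otherwise. In the special scenario, containers of tiny items have price $(m-k)/k$ instead of $k$. Every complete container with a positive price is a host at the end. We write $\pi$ for the (average) price of the containers of a class.

The \emph{credit} of an item is
\[
\crd(x)=\begin{cases}
5x/3 & \text{if $x$ is free and $x\le G/2$,}\\
4x/3 & \text{if $x$ is free and $x>G/2$,}\\
rRx-r/f & \text{if its class has no containers,}\\
\pi(c-Rg)x/((m-k)a) & \text{if $x$ is tiny,}\\
\pi(fRx-1)/(f-j) & \text{otherwise.}
\end{cases}
\]
The last three lines refer to items that are not free. In particular, a large item $\sigma+\delta$ of a class with containers has credit $e+kR\delta$. There are two exceptions to the last line.
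\begin{itemize}
\item An item $\sigma+\delta$ of a satisfied class has credit $e+2G/3+\delta$.
\item The credit of a guest of level 3 is increased by $\frac{2g}{k^2+1}$ if $\tau^*=\tau_1$ and the scenario is not special. It is decreased by $\frac{4g}{r(k^2+1)}$ if $\tau^*>\tau_1$.
\end{itemize}
The \emph{weight} of $x$ is $Rx-\crd(x)/r$, and its \emph{density} is $\crd(x)/x$. Let $W$ be the total weight of the input. We show that $BH(I)\le W+O(1)$, and that no feasible bin has weight above $R$.

\section{Some properties of the algorithm}
\subsection{The relation between $W$ and the cost of the algorithm}
\begin{lemma}\label{valid}
$BH(I)\le W+O(1)$.
\end{lemma}
\begin{proof}
Every item $x$ receives $rRx$ units, and every bin costs the class that opened it $r$ units. A class pays the price of each host it takes to the class that opened that container. A free item keeps its credit and gives the rest to the class that owns its gap. It suffices to show that every class ends with at least the total credit of its items. We omit terms $O(1)$.

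The claim is immediate for plain classes. For the other classes that are not guests it follows from Lemma \ref{budget}, since such a class spends its budget and then collects $\pi n$.

A class of guests obtains in the same way the credit given by the displayed formula, without the exceptions. In addition, it obtains for each hosted item the amount $1$ at levels 1 and 2, and $\pi/(kr)$ at level 3. The \emph{profit} of a hosted item is this amount minus the price of its host per place. The class also has income from gaps. Let $\mu=rR-5/3>1.11$. The income is $\mu$ per unit of volume in the first stream, and $\mu+1/3$ in the second.

\medskip\noindent{\bf Level 1.}
A host taken after $t_1$ either holds a large or medium item or has the low price. So late guests have profit $0$. No price exceeds $2$ per place, so early guests have profit at least $-1$. Among $N$ early guests, at most $DN$ are hosted, and the others create at least $(1-D)N/r$ gaps. The average income per gap is at least
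\[
\min\Bigl\{\frac{5h}6\mu,\ \frac h2\Bigl(\mu+\frac13\Bigr)\Bigr\}>0.72\sigma>\frac3{mR}\ge\frac{kD}R=\frac{rD}{1-D}.
\]
This covers the loss.

\medskip\noindent{\bf Level 2.}
All profits are nonnegative, except for items hosted in containers of tiny items in the special scenario. These have profit $-1/k^2$. They are early, because in that scenario all complete containers of tiny items are hosts by time $t_2$.

By Lemma \ref{sat}, a fraction $\alpha_2$ of the late items of a satisfied class is hosted at the low price. Each has profit at least $1/k$. This gives $\alpha_2/k=2G/3$ per late item, as required.

Now consider the $N$ early items $\sigma+\delta$ of a class, and let $\Delta$ be the sum of their values $\delta$. By Lemma \ref{budget} at time $t_2$, they create at least $b_0N-R\Delta/r$ gaps, where
\[
b_0=\frac1k\Bigl(1-\alpha_2-\frac{e+\alpha_2}r\Bigr).
\]
A closed gap of capacity $\sigma-d$ yields at least $Y-(\mu+\frac13)d$, where
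\[
Y=\min\{\mu(\sigma-G/2),\ (\mu+\tfrac13)(\sigma-G)\}.
\]
The values $d$ sum to at most $\Delta$. We have $b_0Y\ge2G/3$. Indeed, for $k=3$ we have $b_0>0.2429$ and $Y>0.2318$, and for $k\ge4$ we have $b_0>0.8/k$ and $Y>1.5\sigma$. Also $\mu+\frac13+YR/r\le rR-\frac43+R^2\sigma<rR-0.8$. So the income is at least $2G/3-(rR-0.8)\delta$ per early item.

If the class is satisfied, the scenario is not special, and this income raises $e+kR\delta$ to at least $e+2G/3+\delta$. Otherwise we use $\delta\le2G/m$ and $rR<k$. The income is then at least $(2/3-0.34)G>2G/(3k)=\alpha_2/k^2$, which covers the possible loss.

\medskip\noindent{\bf Level 3.}
In the special scenario the profit is $0$. If $\tau^*>\tau_1$, it is $\frac{k-2}{kr}-\frac r{k^2+1}=-\frac2{kr(k^2+1)}$. At most a fraction $\alpha_3=2kg$ is hosted, so the decrease in the credit covers this loss.

In the remaining scenario the profit is $\frac1k-\frac k{k^2+1}=\frac1{k(k^2+1)}$, and no late guest is rejected. This gives $2g/(k^2+1)$ per late item. By Lemma \ref{budget}, at most a fraction $c+2\alpha_3<\frac12$ of the early items is hosted or put into containers. So there are at least $G/2$ gaps per early item. A closed gap has load above $1-(m-1)a-g>G/2$. Hence the income per early item is at least $\mu G^2/4>g/4>2g/(k^2+1)$.
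\end{proof}

\subsection{The credit of small and tiny items}
Let $\rho(\delta)=(E-kR\delta)/(G-\delta)$ for $0\le\delta<G$. This function is decreasing, $\rho(0)=\rho_0$, and
\begin{equation}\label{rho}
\sigma\rho(\delta)=c-\frac{\lambda g+(1+e-c)\delta}{G-\delta}.
\end{equation}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(i)] Every small or tiny item has density at least $0.595$.
\item[(ii)] If $\tau^*=\tau_1$, then every set of items of total size $s\le G$ has total credit at least $E-\frac53(G-s)$.
\item[(iii)] Let $\tau_1<\delta<G$, and suppose that every tolerance that is at least $\delta$ is at least $\tau^*$. Then every item smaller than $G-\delta$ has density at least $\rho(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Free items have density at least $4/3>\rho_0$, so they satisfy (i) and (iii). In (ii) we regard the unused space $G-s$ as free tiny items, and we must show that the total credit is at least $E$. Let $y$ be the largest item, and let $z=G-y$. Within a class, the density is nondecreasing in the size. At the high price, the credit of a small item grows with slope above $5/3$. So in (ii) it suffices to test the left endpoint of a class, once the density of the other items is bounded from below by a number that is at most $5/3$.

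\medskip\noindent{\bf Part (ii) for $y\in S_2\cup S_3$, for all $k\ge3$.}
Assume that $y$ is not free; free items are treated below. All other items are tiny. Their density is at least
\[
\rho_T=\frac mk(1-\gamma)(c-Rg)<\frac53
\]
in the special scenario, and at least $\rho'=\rho_Tk^2/(k^2+1)$ otherwise. Note that $\rho'\le(k+1)c$. Without the increase, $\crd(y)=((m-1)Ry-1)/k$, which has slope $(k+1)R$. By Lemma \ref{const}(b),
\begin{equation}\label{crit}
\sigma\Bigl(\frac{c-R/m}k+\rho_Tg\Bigr)\ge cG-g\bigl(1-cG+(1+G)\gamma c+RG^2\bigr)\ge\sigma E .
\end{equation}
This settles the special scenario. Otherwise, we lose at most $(\rho_T-\rho')g=\rho'g/k^2<2g/(k^2+1)$ compared with (\ref{crit}). For $y\in S_2$, the increase in the credit covers this. For $y\in S_3$, we gain
\[
\bigl((k+1)R-\rho'\bigr)\Bigl(y-\frac1m\Bigr)\ge\frac{(k+1)\gamma}m\ge\frac{(k+1)cg}{k^2}\ge\frac{\rho'g}{k^2},
\]
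where we used $cG<k^{-3}$.

\medskip
The rest of the proof for $k=3$ is in Appendix \ref{two}. Assume $k\ge4$, and put $\omega=1.8(k+1)c$ and $\nu=k^2-k+1$. We have $m\ge21$, $\lambda>0.989$, $R<1.3$ and $\omega<2.63$. For $k\ge5$ we have $m\ge31$, $\lambda>0.99$, $R<1.24$ and $\omega<2.52$.

For $x\in S_0$ we have $fx>1-x$ and $jx>\sigma-k\tau_2-x$. The density $\pi(Rfx-1)/(fx-jx)$ is increasing in $fx$ and in $jx$. Therefore
\begin{equation}\label{gen}
\sigma\,\frac{\crd(x)}x\ \ge\ \frac\pi k\cdot\frac{c-Rx}{1+1.8(k+1)g}\ \ge\ \frac\pi k\,(c-Rx-\omega g).
\end{equation}
Since $(m-k)a<k(\sigma+g)+\gamma<k(\sigma+1.8g)$, the same bounds hold for tiny items, with $x$ replaced by $g$ on the right.

At the high price, an item at the left endpoint of $S_1$ has
\begin{equation}\label{S1}
\sigma\,\crd(G-1.8g)=G(c-0.8RG)(1-1/\nu).
\end{equation}
Since $1.8(\nu-1)\ge m$, the density on $S_1$ is at least $(k+1)(c-0.8RG)$. Before any adjustment, the density on $S_2\cup S_3$ is at least $(k+1)(c-G)$. On $S_4$ it is at least $\frac{k^2}{k^2+1}(k+1)(c-G)$.

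\medskip\noindent{\bf Part (i).}
At the high price, (\ref{gen}) gives density at least $(k+1)(c-1.43G)>0.89$, and the low price is at least $\frac34$ of the high one. On $S_1,\dots,S_4$ the density at the high price exceeds $0.94$, and the low price is at least $\frac23$ of the high one. The decrease for level 3 lowers the density by less than $0.004$.

\medskip\noindent{\bf Part (ii).}
The \emph{deficit} of a set of items is $c$ times its size minus $\sigma$ times its credit. We must show that the total deficit is at most $\lambda g$. By (\ref{gen}), every item of size at most $G/2$ has density at least $\rho_0=(k+1)(c-\lambda/m)$. So we are done if $y\le G/2$ or $y$ is free. Otherwise the other items have total size $z<G/2$, and their deficit is at most $z(R\max\{z,g\}+\omega g)$.

\emph{Case $G/2<y\le3G/4$.} By (\ref{gen}), the deficit is at most
\[
R(y^2+z^2)+\omega gG\le g\bigl(\tfrac58R(1+G)+\omega G\bigr)<0.985g .
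\]

\emph{Case $3G/4<y\le1/(m+1)$.} Since $j\ge k$ and $f\ge1/y-1$,
\[
\sigma\,\frac{\crd(y)}y\ge\frac{k\sigma(c-Ry)}{1-(k+1)y}=c-G-\frac{em\,(1/m-y)}{k(1-(k+1)y)}\ge c-G-\eta(z-g),
\]
where $\eta=em/r$. So the total deficit is at most $G(G-z)+\eta G(z-g)+Rz^2+\omega gz$. With $\zeta=z/g$, it remains to show that
\[
F(\zeta)=(1-\eta)(1-\zeta)+\frac{R\zeta^2+\omega\zeta}m+(1-\lambda)(m-1)\le0
\qquad\text{for }\ \frac{2m}{m+1}\le\zeta\le\frac m4 .
\]
As $F$ is convex, we test the endpoints. For $k=4$ the two values are below $-0.02$ and $-0.7$. For $k\ge5$ we use $\eta<\frac14$ and $(1-\lambda)(m-1)\le c<0.24$. The two values are then at most $-0.70+0.33+0.24<0$ and $1.62-0.11m<0$.

\emph{Case $1/(m+1)<y\le G-1.8g$.} This is a single class, with $f=m$ and $j=k$. At its left endpoint, the credit equals the lower bound used in the previous case.

\emph{Case $y\in S_1$.} At the left endpoint, (\ref{S1}) shows that the deficit divided by $g$ is at most
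\[
0.8R\,\frac{k^3-1}{k^3+1}+c\Bigl(\frac m\nu-1.8\Bigr)+1.8g(1.8R+\omega).
\]
For $k=4$ this is below $0.97$. For $k\ge5$ it is at most $0.8+2kc/\nu+0.01<0.93$.

\emph{Case $y\in S_4$.} At the left endpoint, $\sigma\crd(y)=G(c-\frac R{2m})\frac{k^2}{k^2+1}$ and $z=g/2$. The deficit divided by $g$ is at most
\[
\frac12+\frac{cm}{k^2+1}+\frac{(R+\omega)g}2<0.88 .
\]

\medskip\noindent{\bf Part (iii).}
Suppose first that $g<\delta\le1.8g$. By (\ref{rho}),
\[
\sigma\rho(\delta)\le\sigma\rho(g)=c-G(\lambda+1+e-c)<c-1.68G .
\]
The small items in question lie in $S_0\cup S_1$ and have the high price. So their density is at least $(k+1)(c-1.43G)$. For a tiny item, even at the low price, $\sigma$ times the density is
\[
(1-\gamma)(c-Rg)\Bigl(1-\frac{kG(m+1)}{k^2+1}\Bigr)\ge c-G\Bigl(\frac{\gamma c}G+\frac Rm+\frac{kc(m+1)}{k^2+1}\Bigr)>c-1.63G .
\]

Now let $\delta>1.8g$. The items in question are tiny or lie in $S_0$, and $\pi\ge r$. By (\ref{gen}) and (\ref{rho}), it suffices to show, for $x=(m-1.8)g$, that
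\[
\frac rk\cdot\frac{c-Rx}{1+1.8(k+1)g}\ \ge\ c-\frac{\lambda+1.8(1+e-c)}{m-1.8}.
\]
For $k=4$, the left side exceeds $0.1706$ and the right side is below $0.1704$. For $k\ge5$, the left side is at least $c-(c/k+x+\omega g)$, and
\[
(m-1.8)\Bigl(\frac ck+x+\omega g\Bigr)\le(k+1)c+\Bigl(1-\frac{2.52}m\Bigr)+\frac\omega m<2.4 .
\]
On the other hand, $\lambda+1.8(1+e-c)=\lambda+1.8(r-e)/k>2.41$.
\end{proof}

\subsection{Analysis of weights of bins of optimal solutions}
\begin{lemma}\label{bins}
Every set of items of total size at most $1$ has weight at most $R$.
\end{lemma}
\begin{proof}
Give the empty space of the bin density $rR$. We must show that the total credit is nonnegative. A huge item has credit $-D+rR(x-1/k)$. We therefore treat it as an item of size $1/k$ and credit $-D$, and count the excess as empty space.

A medium item that is not free has density at least $r(fc-1)/(f-1)$, which increases with $f$. Every item that is not huge has density at least $kc-1=(k+1)e$. This is clear for free, medium, small and tiny items, and for large items in classes with containers. A plain large item has density at least $rR-r/(kh)=\frac{rR}{kc}(kc-1)$, and $rR\ge kc$.

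\medskip\noindent{\bf At most $r-1$ huge items.}
The rest of the bin has size at least $2/k$, so its credit is at least $2(k+1)e/k$. By (\ref{ids}), this is at least $(r-1)D$ if $(k^3+k+2)e\ge k-2$. That holds by Lemma \ref{const}(c).

\medskip
In the remaining cases there are $r$ huge items. The rest of the bin has size $1/k$, and it must have credit at least $rD=e+E$.

\medskip\noindent{\bf No large item.}
Density $rkD\le3r/m\le6/13$ suffices. Free, small and tiny items have this density. So do medium items with $f\ge k+2$, since $(k+2)c-1\ge3(k+1)/m$ by Lemma \ref{const}(c).

It remains to consider a bin with an item in $(\frac1{k+2},\sigma]$ that is not free. The other items are then smaller than $\frac2{k(k+2)}$, and their density is at least $0.545$. Indeed, the medium ones have $f\ge7$ if $k=3$, and $f\ge3k$ if $k\ge4$. The total credit is smallest when the item has size $\frac1{k+2}$. So it suffices that
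\[
r\bigl((k+1)c-1\bigr)+1.09\ge k(k+2)(e+E).
\]
By (\ref{ids}), this is equivalent to
\[
\frac rk+1.09\ge\rho_0\frac{k+2}{k+1}+\frac{em}k .
\]
For $k=3$, the left side exceeds $1.756$ and the right side is below $1.755$. For $k\ge4$, the left side is at least $1.84$ and the right side is below $1.72$.

\medskip\noindent{\bf A large item $x=\sigma+\delta$.}
The remaining space is $G-\delta$. There are five possibilities.
\begin{itemize}
\item If $x$ is free, then $\crd(x)>4\sigma/3>rD$.
\item If $x$ is plain, then $\crd(x)\ge r(c-1/k)=r(k+1)e/k$. For $k\ge4$ this is at least $rD$, by Lemma \ref{const}(c). For $k=3$, the other items have density at least $0.73$ (Appendix \ref{two}). The total is then at least $2(c-\frac13)+0.73(\frac13-h)>0.151>2D$.
\item If the class of $x$ is satisfied, then by Lemma \ref{small}(i) the total is at least
\[
e+\tfrac23G+\delta+0.595(G-\delta)>e+1.26G>e+E .
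\]
\item If the class of $x$ is not satisfied and $\delta\le\tau_1$, then $\tau^*=\tau_1$. We have $\crd(x)=e+kR\delta$, and both $kR$ and $rR$ exceed $5/3$. So Lemma \ref{small}(ii) gives a total of at least $e+E$.
\item Otherwise $\delta>\tau_1$, and every tolerance that is at least $\delta$ is at least $\tau^*$. By Lemma \ref{small}(iii), the total is at least $e+kR\delta+\rho(\delta)(G-\delta)=e+E$.
\end{itemize}
This covers all bins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scenario 0 is covered by Lemma \ref{zero}. In every other scenario, Lemmas \ref{valid} and \ref{bins} give $BH(I)\le W+O(1)\le R\cdot OPT(I)+O(1)$.
\end{proof}

\appendix
\section{The parameters for $r=2$}\label{two}
Here $\sigma=\frac14$, $m=13$, $G=\frac1{12}$, $g=\frac1{156}$, and $E<0.104727$. We define the classes in $(g,\frac1{13}]$ and complete the proof of Lemma \ref{small}.

Items in $(g,\frac1{40}]$ use containers of type $(3,\tau_2)$, and items in $(\frac1{40},\frac{11}{208}]$ use containers of type $(3,\tau_3)$. In both cases $j=\lfloor(\frac14-3\tau)/x\rfloor\ge4$, where $\tau$ is the tolerance of the type. As in (\ref{gen}), their density at the high price is at least
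\[
d(x)=\frac{c-Rx}{1/4+\tau}.
\]
Tiny items have density above $1.479$ at the high price, and above $0.986$ at the low price.

The other classes are listed below. The third column gives the numbers of items in one cycle of containers. Containers with $2$ or $3$ items have type $(3,\tau_3)$, except in row 9, where they have type $(3,\tau_2)$. Containers with $6$ items have type $(2,\tau_3)$, and those with $10$, $11$ or $13$ items have type $(1,\tau_3)$. In the last three columns, $y$ is the left endpoint of the class and $z=G-y$. The credit $\crd(y)$ is at the high prices, and the last column is the density of $y$ at the low prices. Values are rounded down.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
row & class & cycle & $f$ & $\crd(y)$ & $z\,d(z)$ & low density\\ \hline
1 & $(11/208,\,1/18]$ & 3 & 18 & 0.064583 & 0.040249 & 0.814\\
2 & $(1/18,\,0.056]$ & 3, 3, 3, 13 & 17 & 0.067940 & 0.037111 & 0.733\\
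3 & $(0.056,\,1/17]$ & 3 & 17 & 0.069219 & 0.036581 & 0.824\\
4 & $(1/17,\,1/16]$ & 3 & 16 & 0.071072 & 0.033661 & 0.805\\
5 & $(1/16,\,1/15]$ & 3 & 15 & 0.075718 & 0.029023 & 0.807\\
6 & $(1/15,\,0.067]$ & 3, 3, 3, 11 & 14 & 0.082522 & 0.023591 & 0.742\\
7 & $(0.067,\,11/156]$ & 3 & 14 & 0.082791 & 0.023148 & 0.823\\
8 & $(11/156,\,1/14]$ & 2 & 14 & 0.092978 & 0.018411 & 0.879\\
9 & $(1/14,\,0.0737]$ & 3, 10 & 13 & 0.089373 & 0.017154 & 0.625\\
10 & $(0.0737,\,1/13]$ & 6 & 13 & 0.094714 & 0.013999 & 0.642\\ \hline
\end{tabular}
\end{center}

\paragraph{Part (ii).}
Every item of size at most $\frac{11}{208}$ has density at least $\rho_0$ at the high price. For $x\le\frac1{24}$, this follows from $d(\frac1{24})>1.262$. For larger $x$, the bound $j\ge4$ gives density at least $3(c-Rx)/(1-5x)$. This function is increasing, and it exceeds $1.2574$ at $\frac1{24}$.

So we may assume that the largest item is not free and exceeds $\frac{11}{208}$. If it belongs to a row of the table, the other items have density at least $d(z)$, and in every row $\crd(y)+z\,d(z)>0.10473>E$. The classes $S_2$ and $S_3$ were treated in the proof of Lemma \ref{small}. For $S_4$, the total is at least $0.3(c-R/26)+1.479g/2>0.1056$.

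\paragraph{Part (i).}
Items of size at most $\frac{11}{208}$ have density at least $\frac23\rho_0>0.83$. The table covers the range up to $\frac1{13}$. On $S_2\cup S_3$ the density is at least $(12c-1)/6-13g/5>0.596$, and on $S_4$ it exceeds $0.8$. Moreover, in every scenario, all items smaller than $\frac{11}{156}$ have density at least $0.73$.

\paragraph{Part (iii).}
We have $\rho(\tau_1)<0.975$, $\rho(\tau_2)<0.906$ and $\rho(\tau_3)<0.728$. At the high prices, all items in $(g,\frac1{13}]$ have density above $1.2$.

If $\tau_1<\delta\le\tau_2$, only tiny items can have the low price, and their density exceeds $0.986$.

If $\tau_2<\delta\le\tau_3$, two more groups can be affected. Items in $(g,\frac1{40}]$ have density at least $\frac23d(\frac1{40})>0.913$. In row 9, a cycle still has total price at least $3$, so the density is at least $\frac3{13}(13c-1)>0.938$.

If $\delta>\tau_3$, the items in question are smaller than $\frac{11}{156}$, so their density is at least $0.73$. This completes the proof of Lemma \ref{small}.

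\section{The lower bound}\label{lower}
For completeness we derive the bound of \cite{BBG}, using weights in the manner of \cite{BDE,LB}. Fix $t\ge2$, a small $\varepsilon>0$, and a large $N$ divisible by $(m-1)m^{t-1}$. The input has $N$ items of size $m^{-i}+\varepsilon$ for each $i=t,\dots,1$. These are followed by $N$ items of size $\sigma+\varepsilon$ and then $rN$ items of size $1/k+\varepsilon$. The input may stop after any batch. The optimal costs after these batches are at most $Nm^{1-i}/(m-1)$, $N/k$ and $N$, respectively.

Give the items weights $m^{1-i}$, $k$ and $k$. Every item has weight less than $m$ times its size. The weight of a bin first used in batch $i$ is a multiple of $m^{1-i}$, so it is at most $m-m^{1-i}$. Bins first used in the last two batches have weight at most $k^2$ and $rk$, respectively.

Let $A_i$, $A'$ and $A''$ be the (expected) costs of an online algorithm after the batches. Summation by parts gives
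\[
N\Bigl(k^2+\sum_{i=1}^tm^{1-i}\Bigr)\le rkA''+kA'+kA_1+\sum_{i=2}^t(m-1)m^{1-i}A_i .
\]
If the algorithm has ratio $Q$, the right side is at most $QN\bigl(rk+1+\sigma+\sum_{i=2}^tm^{2-2i}\bigr)+o(N)$. Letting $N$ and then $t$ tend to infinity, we obtain $Q\ge L$ by (\ref{Ldef}).

\end{document}
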